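\documentclass[12pt,reqno]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\lp}{\preccurlyeq}
\numberwithin{equation}{section}

\title[Sharp bounds on palinstrophy growth]{Sharp bounds on palinstrophy growth for the two-dimensional Navier--Stokes equations}
\author{Claude}
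\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a power of a logarithm, the largest amplification of palinstrophy in the unforced two-dimensional Navier--Stokes equations. It is proportional to the Reynolds number. This gives the sharp exponent in a problem studied by Ayala and Protas (2014) and by Ayala, Doering, and Simon (2018). The flows that attain it start from smooth data and stir their own vorticity down to the Kraichnan scale in polylogarithmic time. On the plane, a single smooth datum attains the exponent for all small viscosities.
\end{abstract}

\maketitle

\section{Introduction}

We study the unforced two-dimensional Navier--Stokes equations in vorticity form,
\begin{equation}\label{eq:ns}
\begin{cases}
\p_t \omega + u\cdot\nabla\omega = \nu\Delta\omega, \quad u=\nabla^\perp\Delta^{-1}\omega, & t>0,\ x\in M,\\
\omega(0,x)=\omega_0(x), & x\in M,
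\end{cases}
\end{equation}
where $\nu>0$ and $M$ is the torus $\T^2=(\R/\Z)^2$ or the plane $\R^2$. On the torus, $u$ and $\omega$ have zero mean. The energy, enstrophy, and palinstrophy are
\[
\cK(t):=\|u(t)\|_{L^2}^2,\qquad \cE(t):=\|\omega(t)\|_{L^2}^2,\qquad \cP(t):=\|\nabla\omega(t)\|_{L^2}^2 .
\]
A subscript $0$ denotes the initial value, and the Reynolds number is $\Rey:=\cK_0^{1/2}/\nu$. Energy and enstrophy decrease, with $\cE'=-2\nu\cP$, whereas palinstrophy can grow. We ask by how much:
\begin{equation}\label{eq:amp}
\mathcal A(\Rey):=\sup\Big\{\sup_{t>0}\frac{\cP(t)}{\cP_0}\ :\ u_0\in H^2(M),\ \ \cK_0^{1/2}=\nu\,\Rey\Big\}.
\end{equation}

The question belongs to the program of Lu and Doering~\cite{LD} and Ayala and Protas~\cite{AP11}, which tests whether a priori estimates in fluid mechanics are attained by actual solutions; see the survey~\cite{Protas}. For the viscous Burgers equation, Albritton and De Nitti~\cite{ADN} proved the sharp finite-time enstrophy bound, which is far smaller than the one given by the energy method. Problem~\eqref{eq:amp} is the corresponding question for planar Navier--Stokes flows.

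Ayala and Protas~\cite{AP14} took it up starting from the bound $\sup_t\cP\le \cP_0+C\nu^{-2}\cE_0^2$, which yields
\begin{equation}\label{eq:old}
\mathcal A(\Rey)\le 1+C\,\Rey^2 .
\end{equation}
Ayala, Doering, and Simon~\cite{ADS} found a numerically sharp estimate for the instantaneous growth rate. Integrated in time, it gives an amplification factor of order $\Rey^2\log\Rey$. The computations in these papers support the linear dependence of $\sup_t\cP$ on $\cP_0$ at fixed $\Rey$, but they do not determine $\mathcal A$. Earlier, Tran and Dritschel~\cite{TD} had proved a bound of order $\nu^{-1}$ involving $\|\omega_0\|_{L^\infty}$, a norm that $\cP_0$ does not control. The sharp dependence on $\nu$ is explicitly left aside in~\cite[Section~2]{AP14}.

The Kraichnan--Batchelor cascade~\cite{Kraichnan,Batchelor} suggests an answer. For data of unit size, strain balances diffusion at the scale $\nu^{1/2}$. If a substantial part of the enstrophy reaches that scale, then $\cP\sim\nu^{-1}$. The argument of~\cite{TD}, with $L^4$ in place of $L^\infty$, shows that nothing larger can occur.

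\begin{theorem}[Upper bound on the palinstrophy growth]\label{th:upper}
There is an absolute constant $C_0$ such that every solution of~\eqref{eq:ns} with $u_0\in H^2(M)$ satisfies
\[
\sup_{t>0}\cP(t)\le\max\big\{\cP_0,\ C_0\nu^{-1}\cE_0\cP_0^{1/2}\big\}\le\max\{1,\,C_0\Rey\}\,\cP_0 .
\]
\end{theorem}

The difficulty lies in the lower bound. For the Burgers equation a single shock suffices, but smooth planar Euler flows remain smooth, and steady flows stretch too little. Heuristically, shear makes gradients grow linearly until the time $\nu^{-1/3}$ (compare~\cite{BMV}), which gives $\cP\sim\nu^{-2/3}$. A hyperbolic stagnation point reaches the scale $\nu^{1/2}$, but only in a layer of area $\nu^{1/2}$, which gives $\cP\sim\nu^{-1/2}$. One needs chaotic stretching on a set of substantial area. This is known for passive scalars in prescribed or randomly forced flows~\cite{ELM,BBP}. Here the fluid must produce it unaided. Our main result shows that it can.

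\begin{theorem}[Lower bound on the palinstrophy growth]\label{th:lower}
Let $M=\T^2$ or $M=\R^2$.

\emph{(i)} For every integer $k\ge2$ there is $C_k>0$ with the following property. For each sufficiently small $\nu$ there is a smooth datum with $\|u_0\|_{H^k}\le1$ such that
\begin{equation}\label{eq:lower}
\nu\int_0^{|\log\nu|^{C_k}}\cP(t)\dd t\ \ge\ |\log\nu|^{-C_k}.
\end{equation}
In particular, $\sup_{t>0}\cP(t)\ge\nu^{-1}|\log\nu|^{-2C_k}$.

\emph{(ii)} There is an absolute constant $C$ such that, for all sufficiently large $\Rey$,
\[
\frac{\Rey}{(\log\Rey)^{C}}\ \le\ \mathcal A(\Rey)\ \le\ C_0\,\Rey .
\]
\end{theorem}

At unit viscosity on $\T^2$, the two theorems say that the supremum of $\sup_t\cP(t)$ subject to $\cP(0)\le\cP_0$ lies between $\cP_0^{3/2}(\log\cP_0)^{-C}$ and $C\cP_0^{3/2}$ for large $\cP_0$. Thus the exponent $3/2$ of the Burgers problem~\cite{AP11,ADN} is also the exact exponent for the two-dimensional Navier--Stokes equations, whereas~\eqref{eq:old} allows the exponent $2$.

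Estimate~\eqref{eq:lower} also describes an enstrophy cascade. Up to logarithms, an order-one amount of enstrophy is dissipated in order-one time, with no force and from uniformly smooth data. Some loss is unavoidable: for $k\ge4$, the dissipation on a fixed time interval is $O(\nu)$. Enstrophy dissipation on bounded time intervals is studied in~\cite{JY,MPY}.

The data in Theorem~\ref{th:lower} depend on $\nu$, as the maximization problem permits. On the plane this dependence can be removed.

\begin{theorem}[A single datum for all viscosities]\label{th:fixed}
There is a divergence-free $u_0\in\bigcap_kH^k(\R^2)$ such that, for all sufficiently small $\nu$,
\[
\nu^{-1}\exp\big(-4(\log|\log\nu|)^2\big)\ \le\ \sup_{t>0}\cP(t)\ \le\ C\nu^{-1}.
\]
\end{theorem}

\section{Proofs}

Equation~\eqref{eq:ns} is globally well posed for $u_0\in H^2$. It propagates higher Sobolev regularity, and the $L^p$ norms of $\omega$ are non-increasing. We write $A\lesssim B$ or $A=O(B)$ for bounds with absolute constants.

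\begin{proof}[Proof of Theorem~\ref{th:upper}]
Integration by parts and the Calder\'on--Zygmund inequality give
\[
\tfrac12\cP'=\int\omega\,\p_ju_l\,\p_j\p_l\omega\dd x-\nu\|\Delta\omega\|_{L^2}^2
\le\|\Delta\omega\|_{L^2}\big(C\|\omega\|_{L^4}^2-\nu\|\Delta\omega\|_{L^2}\big).
\]
We have $\|\omega\|_{L^4}^2\le\|\omega_0\|_{L^4}^2\lesssim\cE_0^{1/2}\cP_0^{1/2}$ and $\cP\le\cE_0^{1/2}\|\Delta\omega\|_{L^2}$. Hence $\cP'\le0$ whenever $\cP\ge C_0\nu^{-1}\cE_0\cP_0^{1/2}$. Finally, $\cE_0\le\cK_0^{1/2}\cP_0^{1/2}$.
\end{proof}

For the lower bound, we send a train of $n\approx|\log\nu|$ vortex dipoles past a central vortex. Each dipole gives a brief, weak kick to the fluid orbiting that vortex, and differential rotation amplifies the kick before the next dipole arrives. The resulting motion is that of Chirikov's standard map~\cite{Chirikov} with a large parameter. Nearby particles separate by a factor of at least $n^n$, on most of a fixed annulus.

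Several ingredients come from earlier work. Stirring by point vortices goes back to Aref~\cite{Aref}, and discarding the critical strips of a strongly kicked map is a standard device; see~\cite{Blumenthal}. We keep the vortex cores concentrated by combining energy, as in Turkington~\cite{Turkington}, with symmetrized moment estimates, as in~\cite{MP,ISG}. For the Euler equations, Meyer~\cite{Meyer} obtained confinement for polynomially long times by an energy method. We need viscosity and polynomial dependence on the configuration, so we give a complete proof. Errors in the velocity gradient are handled with the maximal function, following Crippa and De Lellis~\cite{CDL}. Separation is converted into dissipation by the fluctuation--dissipation identity; see~\cite{DE}.

\medskip
\emph{The initial datum.} Identify $\R^2$ with $\mathbb C$ and let $K(x):=x^\perp/|x|^2=\ii/\bar x$, so that the vorticity $2\pi f$ has velocity $K*f$. Recall that
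\begin{equation}\label{eq:BS}
\|K*f\|_{L^\infty}+\|\nabla K*f\|_{L^2}\lesssim\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}.
\end{equation}
The same bound holds for the periodic kernel $K_\ell$ on $\T_\ell^2:=(\R/\ell\Z)^2$, uniformly in $\ell$.

Let $N$ be a large absolute constant, fixed in Lemma~\ref{lem:field}, and let $n$ be an integer that is sufficiently large depending on $N$. Set
\begin{gather*}
L=n^{10},\qquad T=nL,\qquad D=n^{50},\qquad d=n^{-3}D,\qquad \gamma=2dD,\\
\eta=8n^{-6},\qquad \varepsilon=n^{-N},\qquad \ell=\varepsilon^{-30},\\
s_j=(j-1)L+n^3,\qquad t_j=T-s_j\qquad(1\le j\le n).
\end{gather*}
We write $A\lp B$ if $|A|\le n^CB$ with an absolute constant $C$ that is \emph{independent of $N$}.

There are $2n+1$ vortices, with strengths $\Gamma_i$ and initial positions $z_i(0)$, $0\le i\le2n$. The central one has $\Gamma_0=1$ and $z_0(0)=0$. The $j$-th dipole consists of two vortices of strengths $\pm\gamma$ at $D(-t_j-\ii)\pm\ii d$. In isolation it would move to the right with speed $D$ and pass below the origin at time $t_j$.

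Let $F$ be the convolution of $(\pi\varepsilon^2)^{-1}\mathbf 1_{B_\varepsilon}$ with a standard radial mollifier of radius $\varepsilon^2$. Fix $\chi\in C_c^\infty((\frac12,5))$ equal to $1$ on $[1,4]$, and $\chi_1\in C_c^\infty(B_1)$ constant near $0$ with $\int\chi_1=1$. Define
\begin{equation}\label{eq:datum}
\Omega_n:=2\pi\Big(\sum_i\Gamma_iF(\cdot-z_i(0))+g_0\Big),\qquad
g_0(x):=\varepsilon^{20}\Big(\chi(|x|)\frac{x_1}{|x|}-\chi_1(\varepsilon^{10}x)\Big).
\end{equation}
The first term of $g_0$ is the vorticity to be mixed. The second makes $\int\Omega_n=0$. Since $\Omega_n$ is supported in $B_{\varepsilon^{-10}}$, its velocity $U_n$, on $\R^2$ or on $\T_\ell^2$, satisfies
\begin{equation}\label{eq:size}
\|U_n\|_{H^k}\le n^{C(k,N)},\qquad \|U_n\|_{L^2}\ge n^{-C(N)} .
\end{equation}
The second bound follows from the first and $1\le\|\Omega_n\|_{L^2}^2\le\|U_n\|_{L^2}\|\nabla\Omega_n\|_{L^2}$.

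Theorems~\ref{th:lower} and~\ref{th:fixed} follow from the next statement by rescaling. The extra term $\tilde\omega_0$ is needed only for Theorem~\ref{th:fixed}.

\begin{proposition}[Dissipation in polynomial time]\label{prop:main}
Let $n^{-n}\le\nu\le2^{-n}$, and let $\omega$ solve~\eqref{eq:ns} on $\T_\ell^2$ or $\R^2$ with $\omega_0=\Omega_n+\tilde\omega_0$ and $u_0\in\bigcap_kH^k$. On the torus, assume $\tilde\omega_0=0$. On the plane, assume that $\tilde\omega_0$ vanishes in $B_{\nu^{-3}}$. If $\|u_0\|_{H^3}+\|\tilde\omega_0\|_{L^1}\le\nu^{-1/4}$, then
\[
\nu\int_0^T\cP(t)\dd t\ge\varepsilon^{41}.
\]
\end{proposition}

The proof uses four lemmas. The first computes the strain felt by the central vortex.

\begin{lemma}[Motion of the point vortices]\label{lem:ode}
Let $t_*\le T$. Suppose that $z_i\in C^1([0,t_*])$ start at the positions above and satisfy
\[
\Big|\dot z_i-\sum_{l\ne i}\Gamma_lK(z_i-z_l)\Big|\le1 .
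\]
Then $|z_i|\le2DT$ and $|z_i-z_l|\ge d$ for $i\ne l$. Moreover, the field $V(y):=\sum_{l\ne0}\Gamma_lK(z_0+y-z_l)$ equals $V(0)+\alpha(t)\bar y+O(D^{-1})$ in $C^1(B_5)$, where
\begin{equation}\label{eq:alpha}
\alpha(t)=\eta\sum_{j=1}^n\frac{1+O(n^{-4})}{(t-t_j+\ii)^3}.
\end{equation}
\end{lemma}

\begin{proof}
Write the positions in the $j$-th dipole as $c_j\pm\zeta_j/2$. We make the bootstrap assumptions
\begin{equation}\label{eq:odeboot}
|z_0|\le n^{-4}D,\qquad |c_j-D(t-t_j-\ii)|\le n^{-4}D,\qquad |\zeta_j-2\ii d|\le n^{-20}d .
\end{equation}
At the point $c_j+w$, that dipole induces the velocity
\begin{equation}\label{eq:dipole}
v_j=\frac{\ii\gamma\bar\zeta_j}{\bar w^2-\bar\zeta_j^2/4}.
\end{equation}
Since $4\gamma d=\eta D^3$, we have $|\nabla^mv_j|\lesssim\eta D^3|w|^{-2-m}$ for $|w|\ge D/2$ and $m\le2$. The two vortices of a dipole induce on each other the same velocity $-\gamma K(\zeta_j)$, and $-\gamma K(2\ii d)=D$. Distinct dipoles are at distance comparable to $DL|j-l|$. Consequently,
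\begin{gather*}
|\dot z_0|\lesssim\eta D\sum_j\frac1{1+(t-t_j)^2}+1,\qquad
|\dot\zeta_j|\lesssim d(\eta L^{-3}+D^{-2})+1,\\
|\dot c_j-D|\lesssim n^{-20}D .
\end{gather*}
After integration, the three quantities in~\eqref{eq:odeboot} are $O(n^{-5}D)$, $O(n^{-9}D)$, and $O(n^{-25}d)$. This closes the bootstrap and gives the bounds on the positions. To obtain~\eqref{eq:alpha}, differentiate~\eqref{eq:dipole} in $\bar w$ at $w=z_0-c_j$, where $\bar w=-D(t-t_j+\ii)(1+O(n^{-4}))$. The Taylor remainder is controlled by $\sum_j|\nabla^2v_j|\lesssim D^{-1}$.
\end{proof}

Next, a vortex core with almost maximal energy is concentrated. Call $f$ \emph{admissible} if it is a probability density on $\R^2$ with finite first moment and $f\le(\pi\varepsilon^2)^{-1}$. Put
\[
I(f):=-\iint\log\frac{|x-y|}{\varepsilon}\,f(x)f(y)\dd x\dd y .
\]
By the Riesz rearrangement inequality and the bathtub principle~\cite{LL}, the maximum $I_*$ of $I$ over admissible densities is attained by the uniform density on $B_\varepsilon$. It does not depend on $\varepsilon$. Let $\delta(f):=I_*-I(f)\ge0$. Since $F$ is supported in $B_{2\varepsilon}$ and differs from the maximizer by $O(\varepsilon)$ in $L^1$, we have $\delta(F)\lesssim\varepsilon$.

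\begin{lemma}[Energy deficit]\label{lem:deficit}
There is an absolute constant $C_1$ such that, if $f$ is admissible and $\delta(f)\le1$, then $\int_{|x-x_0|>C_1\varepsilon}f\le\delta(f)$ for some $x_0\in\R^2$.
\end{lemma}

\begin{proof}
By scaling, take $\varepsilon=1$. Let $\phi:=-\log|\cdot|*f$. The positive part of the kernel contributes at most $\frac12$ to $\phi$. Since $\int\phi f\ge I_*-1$, we may translate so that $\phi(0)\ge I_*-1$. Then $\int\log(2+|y|)f(y)\dd y\le C$.

It follows that $\phi\ge-C$ on $B_2$. It also follows that $B_{C_1/2}$ carries at least half of the mass if $C_1$ is large, so that $\phi\le\frac12-\frac12\log(C_1/2)$ outside $B_{C_1}$. Choose $C_1$ so that $\phi\le\inf_{B_2}\phi-1$ there.

Let $f^{\rm out}$ be the part of $f$ outside $B_{C_1}$, and let $m$ be its mass. Since $\int_{B_2}(\pi^{-1}-f)\ge3$, there is a function $h$ of mass $m$ with $0\le h\le(\pi^{-1}-f)\mathbf 1_{B_2}$. The density $f+h-f^{\rm out}$ is admissible, and $I$ is non-negative on densities of zero total mass. Hence
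\[
I_*\ge I(f)+2\int\phi\,(h-f^{\rm out})+I(h-f^{\rm out})\ge I(f)+2m. \qedhere
\]
\end{proof}

We now return to the solution in Proposition~\ref{prop:main}. On the torus, extend $u$ periodically to $\R^2$. In both cases,
\[
\|u(t)\|_{L^\infty}\lesssim\|u_0\|_{L^2}+\|\omega_0\|_{L^\infty}\lesssim\nu^{-1/4}.
\]
Let $W$ be a planar Brownian motion, put $\xi_t:=\sqrt{2\nu}\,W_t$, and define
\[
X_t(x)=x+\int_0^tu(s,X_s(x))\dd s+\xi_t .
\]
For every path, $X_t$ is an area-preserving diffeomorphism. By It\^o's formula, solutions of the linear equation $\p_tf+u\cdot\nabla f=\nu\Delta f$ are given by
\begin{equation}\label{eq:FK}
f(t)=\mathbb E\big[f(0)\circ X_t^{-1}\big].
\end{equation}
Since $\nu\le2^{-n}$, the event $\mathcal G:=\{\sup_{t\le T}|\xi_t|\le n^{-50}\}$ has probability at least $1-\nu^{100}$.

\begin{lemma}[Velocity near the central vortex]\label{lem:field}
If $N$ is large enough, there is $z_0\in C^1([0,T])$ with $z_0(0)=0$ such that, for $t\le T$ and $\frac12<|y|<5$,
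\[
u(t,z_0+y)-\dot z_0=K(y)+\alpha(t)\bar y+r(t,y).
\]
Here $\alpha$ satisfies~\eqref{eq:alpha}, and $\|r(t)\|_{L^\infty}+\|\nabla r(t)\|_{L^2}\lesssim n^{-50}$ on this annulus.
\end{lemma}

\begin{proof}
Let $f_i$ and $g$ be given by~\eqref{eq:FK} on $\R^2$, with data $F(\cdot-z_i(0))$ and $g_0$. Each $f_i(t)$ is admissible and has Gaussian decay. Also $\|g\|_{L^1}\lesssim1$ and $\|g\|_{L^\infty}\lesssim\varepsilon^{20}$. Put
\[
\sigma:=\sum_i\Gamma_if_i,\qquad b:=u-K*\sigma,\qquad B:=B_{\varepsilon^{-11}} .
\]

\textbf{Step 1.} \emph{Negligible terms}. We claim that
\begin{equation}\label{eq:b}
\|b\|_{L^\infty(B)}+\|\nabla b\|_{L^2(B)}+\int|b|f_i\lesssim\varepsilon^{10},\qquad \int|x|^2f_i\lp\varepsilon^{-2}.
\end{equation}

On the plane, $b=K*g+K*\tilde\omega/2\pi$, where $\tilde\omega$ evolves from $\tilde\omega_0$ by~\eqref{eq:FK}. On $\mathcal G$, no particle travels farther than $\nu^{-2}$. Thus $|\tilde\omega|$ has mass at most $\nu^{99}$ in $B_{\nu^{-3}/2}$. Apply~\eqref{eq:BS} to this part and use the decay of $K$ for the rest. This shows that $\tilde\omega$ contributes $O(\nu)$ to the first two norms in~\eqref{eq:b}. By~\eqref{eq:BS}, $g$ contributes $O(\varepsilon^{10})$. In particular $|u|\lp\varepsilon^{-1}$ on $B$. On the torus, this last bound follows directly from~\eqref{eq:BS}.

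In both cases, on $\mathcal G$, particles starting in $B_{\varepsilon^{-10}}$ travel a distance $\lp\varepsilon^{-1}$ and stay in $B$. Off $\mathcal G$ we use $|X_t(x)-x|\le\nu^{-2}+|\xi_t|$ and the Cauchy--Schwarz inequality. This gives the second moment bound, and also
\[
\int_{\R^2\setminus B}(f_i+|g|)\lesssim\nu^{100}.
\]

On the torus, $b=K*g+(K_\ell-K)*(\sigma+g)$, with convolutions over $\R^2$. The function $K_\ell-K$ is $O(\ell^{-1})$ in $C^1(B_{\ell/4})$. So the part of $\sigma+g$ inside $B$ contributes $\lp\varepsilon^{-11}\ell^{-1}=\varepsilon^{19}$ to the first two norms. The part outside $B$ contributes $O(\nu)$ by~\eqref{eq:BS}, because the periodizations of $f_i$ and $|g|$ are $O(\varepsilon^{-2})$ by the maximum principle.

Finally, $|b|\le\nu^{-1}$ everywhere, which gives the bound on $\int|b|f_i$.

\textbf{Step 2.} \emph{Motion of the centers}. Let $R:=\varepsilon^{1/8}$ and
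\[
z_i:=\int xf_i,\qquad \mu_i:=\int|x-z_i|f_i,\qquad m_i:=\int_{|x-z_i|>R}f_i .
\]
We work on an interval $[0,t_*]\subset[0,T]$ on which
\begin{equation}\label{eq:boot}
\mu_i\le\varepsilon^{1/2},\qquad m_i\le\varepsilon^8,\qquad |z_i-z_l|\ge100\quad(i\ne l).
\end{equation}
These inequalities are strict at $t=0$, and we will improve each of them. Put $\mu:=\varepsilon+\sup_{t\le t_*}\max_i\mu_i$. By~\eqref{eq:b} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail}
\int_{|x-z_i|>R}|x-z_i|f_i\lp\varepsilon^3 .
\end{equation}
Split $f_l$ into its parts inside and outside $B_R(z_l)$. For $|x-z_l|\ge\frac12$, the velocity of the inner part equals $K(x-z_l)+O(\mu)$ in $C^1$. For the outer part, the right-hand side of~\eqref{eq:BS} is $O(\varepsilon^3)$. Now $\dot z_i=\int uf_i$, and $\int(K*f_i)f_i=0$ because $K$ is odd. Using also $\|K*f_l\|_{L^\infty}\lesssim\varepsilon^{-1}$ on the outer part of $f_i$, we obtain
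\begin{equation}\label{eq:centers}
\dot z_i-\sum_{l\ne i}\Gamma_lK(z_i-z_l)\lp\mu .
\end{equation}
For $N$ large, Lemma~\ref{lem:ode} applies. It improves the last inequality in~\eqref{eq:boot}, and $|z_i|+|\dot z_i|\lp1$.

\textbf{Step 3.} \emph{Energy estimate}. Let $\psi:=-\log|\cdot|*\sigma$. Since $K*\sigma$ is orthogonal to $\nabla\psi$ and $|\nabla\psi|\lp\varepsilon^{-1}$,
\[
\frac{\mathrm d}{\mathrm dt}\int\psi\sigma=2\int\sigma\,b\cdot\nabla\psi-4\pi\nu\int\sigma^2\lp\varepsilon .
\]
For $i\ne l$,
\[
\iint\log|x-y|f_i(x)f_l(y)-\log|z_i-z_l|\lp\mu .
\]
Indeed, the kernel is Lipschitz on $B_R(z_i)\times B_R(z_l)$. On the complement, use~\eqref{eq:boot}, \eqref{eq:tail}, and $\int\big|\log|x-y|\big|f_l(y)\dd y\lp\varepsilon^{-1}+|x-z_i|$.

The Hamiltonian $-\sum_{i\ne l}\Gamma_i\Gamma_l\log|z_i-z_l|$ is conserved by exact point vortex motion. By~\eqref{eq:centers}, it changes here by $\lp\mu$. Hence the sum $\sum_i\Gamma_i^2I(f_i)$ changes by $\lp\mu$ as well. The deficits are non-negative and initially $O(\varepsilon)$, so $\delta(f_i)\lp\mu$ for every $i$.

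Let $x_0$ be the point given by Lemma~\ref{lem:deficit} for $f_i$. Both $B_{C_1\varepsilon}(x_0)$ and $B_R(z_i)$ carry more than half of the mass, so $|x_0-z_i|\le2R$. With~\eqref{eq:tail}, this gives
\[
\mu_i\le2\int|x-x_0|f_i\lp\varepsilon+R\,\delta(f_i)\lp\varepsilon+R\mu .
\]
For $N$ large the last term can be absorbed. Thus $\mu\lp\varepsilon$, which improves the first inequality in~\eqref{eq:boot}.

\textbf{Step 4.} \emph{Tail estimate}. Fix $i$ and use the coordinate $y=x-z_i$. The drift of $f_i$ in this frame is $\Gamma_iK*f_i+w$. By the previous steps,
\[
w-A(t)y\lp|y|^2+\varepsilon\qquad\text{for }|y|\le2R,
\]
where $A:=\sum_{l\ne i}\Gamma_l\nabla K(z_i-z_l)$ is symmetric and trace-free, with $|A|+|\dot A|\lp1$. To remove the effect of $A$, we replace $|y|^2$ by
\[
Q(t,y):=|y|^2\big(1+\Gamma_i^{-1}y^\perp\cdot Ay\big).
\]
Since $y^\perp\cdot\nabla(y^\perp\cdot Ay)=-2y\cdot Ay$, the quadratic terms in $(\Gamma_iK+Ay)\cdot\nabla Q$ cancel. Therefore
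\begin{equation}\label{eq:Q}
\p_tQ+(\Gamma_iK+w)\cdot\nabla Q\lp|y|^3+\varepsilon|y|\qquad\text{for }|y|\le2R .
\end{equation}

Let $k=48$. Fix a smooth non-decreasing function $\Phi$ on $[0,\infty)$ that equals $s^{k/2}$ for $s\le\frac14$ and is constant for $s\ge\frac12$. Set $\varphi:=R^k\Phi(Q/R^2)$ on $B_{2R}$. This is constant for $R\le|y|\le2R$, and we extend it by that constant. With $\varrho(y):=\min\{|y|,R\}$, the function $\varphi$ is comparable to $\varrho^k$, and $|\nabla^m\varphi|\lesssim\varrho^{k-m}$ for $m=1,2$.

For $|y'|\le|y|$, we claim that
\begin{multline}\label{eq:sym}
\big|K(y-y')\cdot(\nabla\varphi(y)-\nabla\varphi(y'))-K(y)\cdot\nabla\varphi(y)-K(y')\cdot\nabla\varphi(y')\big|\\
\lesssim|y'|\,\varrho(y)^{k-3}.
\end{multline}
If $|y'|\ge\varrho(y)/4$, each of the three terms is $O(\varrho(y)^{k-2})$. Otherwise $|K(y-y')-K(y)|\lesssim|y'||y|^{-2}$, and the terms containing $\nabla\varphi(y')$ are $O(|y'|^{k-2})$. This proves~\eqref{eq:sym}. Symmetrizing, we deduce
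\[
\Big|\int(K*f_i-K)\cdot\nabla\varphi\,f_i\Big|\lesssim\mu_i\int\varrho^{k-3}f_i .
\]
Combine this with~\eqref{eq:Q}, the bound $\nu|\Delta\varphi|\lesssim\varepsilon\varrho^{k-3}$, and H\"older's inequality. For $J:=\int\varphi f_i$, we obtain
\[
J'\lp RJ+\varepsilon J^{1-3/k},\qquad J(0)\lesssim\varepsilon^k .
\]
For $N$ large we have $n^CRT\le1$, so Gronwall's inequality gives $J^{3/k}\lp\varepsilon$. Hence
\[
m_i\lesssim R^{-k}J\lp\varepsilon^{k/3-k/8}=\varepsilon^{10}.
\]

\textbf{Step 5.} \emph{Conclusion}. We have imposed finitely many lower bounds on $N$. Fix $N\ge100$ so that they hold and so that all errors $\lp\varepsilon$ above are at most $n^{-50}$. Then~\eqref{eq:boot} holds on $[0,T]$. The expansion of $u$ follows from the splitting in Step~2, \eqref{eq:b}, \eqref{eq:centers}, and Lemma~\ref{lem:ode}.
\end{proof}

The last lemma describes particle trajectories in the backward time $s=T-t$. Let $\mathcal R:=\{2<|y|<3\}$, and let $\mathcal D$ be the set of powers of $2$ in $[n^{-5n},n^{-n}]$. It has at most $n^2$ elements.

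\begin{lemma}[Separation of trajectories]\label{lem:sep}
Let $Y_s$, $0\le s\le T$, be the flow of a bounded divergence-free field that is continuous in time and $C^1$ in space. Suppose that on $\{1<|y|<4\}$ the field equals $-K(y)+a(s)\bar y+r(s,y)$, where
\[
a(s)=\eta\sum_{j=1}^n\frac{1+O(n^{-4})}{(s-s_j-\ii)^3},\qquad \|r(s)\|_{L^\infty}+\|\nabla r(s)\|_{L^2}\lesssim n^{-50}.
\]
Then $Y_s(\mathcal R)\subset\{\frac32<|y|<\frac72\}$ for all $s$, and
\begin{equation}\label{eq:sep}
\sum_{h\in\mathcal D}\int_{\mathcal R}\big|\cos\arg Y_T(e^{\ii h}y)-\cos\arg Y_T(y)\big|^2\dd y\gtrsim n^{-12}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Equations for a pair of particles}. For $y\in\mathcal R$, write $Y_s(y)=e^{\rho+\ii\theta}$ with $\rho,\theta$ continuous in $s$. Then
\[
\dot\rho+\ii\dot\theta=-\ii e^{-2\rho}+ae^{-2\ii\theta}+r(s,Y_s)/Y_s .
\]
Since $\int_0^T|a|\lesssim n\eta$, the variable $\rho$ changes by $O(n^{-5})$. This proves the inclusion. With $\kappa:=|y|^{-2}\in(\frac19,\frac14)$, it also gives
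\begin{equation}\label{eq:phase}
\dot\theta=-\kappa+O(n^{-5}).
\end{equation}

Multiply $r$ by a cutoff supported in $\{1<|y|<4\}$ and equal to $1$ on $\{\frac32\le|y|\le\frac72\}$. Let $G(s,\cdot)$ be the Hardy--Littlewood maximal function of the gradient of this product. Then $\|G(s)\|_{L^2}\lesssim n^{-50}$, and on the smaller annulus
\[
|r(s,x)-r(s,x')|\lesssim|x-x'|\big(G(s,x)+G(s,x')\big).
\]
For $h\in\mathcal D$, write $Y_s(e^{\ii h}y)=Y_s(y)e^{p+\ii q}$, with $(p,q)=(0,h)$ at $s=0$. As long as $|q|\le n^{-3}$,
\begin{equation}\label{eq:pq}
\begin{aligned}
\dot p&=\big(\Re(-2\ii ae^{-2\ii\theta})+O(n^{-3}|a|)\big)\,q+O\big(E(|p|+|q|)\big),\\
\dot q&=2\kappa\big(1+O(n^{-5})\big)\,p+O(|a||q|)+O\big(E(|p|+|q|)\big),
\end{aligned}
\end{equation}
where $E(s):=n^{-50}+G(s,Y_s(y))+G(s,Y_s(e^{\ii h}y))$.

\textbf{Step 2.} \emph{Good particles}. Call $y\in\mathcal R$ \emph{good} if
\[
\min_j|\cos2\theta(s_j)|\ge n^{-2},\qquad |\sin\theta(T)|\ge n^{-2},\qquad \max_{h\in\mathcal D}\int_0^TE\dd s\le n^{-30}.
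\]
Since $Y_s$ preserves area, the first two conditions exclude an area $O(n\cdot n^{-2})$. For the same reason, $\int_{\mathcal R}\int_0^TE\lesssim n^{-39}$ for each $h$. By Chebyshev's inequality, the third condition excludes an area $O(n^2\cdot n^{-9})$. So the good points fill at least half of $\mathcal R$.

Fix a good $y$ and define
\[
\Lambda_j:=-16\pi\eta L\,\kappa^3e^{-2\kappa}\cos2\theta(s_j),\qquad\text{so that}\qquad n^2\lesssim|\Lambda_j|\lesssim n^4 .
\]
These numbers do not depend on $h$.

\textbf{Step 3.} \emph{One kick and one twist}. Let $S=(j-1)L$. Suppose that $q(S)\ne0$ and $|p(S)|\le n^{-9}|q(S)|$. We claim that, as long as $|q|\le n^{-3}$, we have $|q|\lesssim|\Lambda_jq(S)|$ on $[S,S+L]$, and
\begin{equation}\label{eq:stage}
q(S+L)=\big(1+O(n^{-1})\big)\Lambda_jq(S),\qquad |p(S+L)|\le n^{-9}|q(S+L)| .
\end{equation}
The estimates~\eqref{eq:pq} are homogeneous, so we divide $(p,q)$ by $q(S)$.

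The kick takes place on $[S,S+2n^3]$, that is, for $|\tau|\le n^3$ with $\tau:=s-s_j$. There $\int|a|\lesssim\eta$. A continuity argument in~\eqref{eq:pq} gives $p=O(\eta)$ and $q=1+O(n^{-3})$. We insert this and~\eqref{eq:phase} into the equation for $p$. The value $p(S)$, the other pulses, the phase error, and the tails $|\tau|>n^3$ each contribute $O(\eta n^{-3})$. By the residue theorem,
\[
\int_\R\frac{e^{2\ii\kappa\tau}}{(\tau-\ii)^3}\dd\tau=-4\pi\ii\,\kappa^2e^{-2\kappa}.
\]
Hence the value $p_1$ of $p$ at the end of the kick is
\[
p_1=-8\pi\eta\,\kappa^2e^{-2\kappa}\cos2\theta(s_j)+O(\eta n^{-3})=\frac{\Lambda_j}{2\kappa L}\big(1+O(n^{-1})\big).
\]
In particular, $L|p_1|\gtrsim n^2$.

On the remaining interval $n^3\le\tau\le L-n^3$, we have $|a|\lesssim\eta(\tau^{-3}+(L-\tau)^{-3})$. Thus $\int(|a|+E)\lesssim n^{-12}$ there. As long as $|p|\le2|p_1|$ and $|q|\le L|p_1|$, the system~\eqref{eq:pq} gives
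\[
p=p_1+O(n^{-2}|p_1|),\qquad q=2\kappa p_1(\tau-n^3)+O(n^{-2}L|p_1|).
\]
Since $2\kappa<\frac12$, both assumptions persist. Taking $\tau=L-n^3$ gives~\eqref{eq:stage}.

\textbf{Step 4.} \emph{Choice of the initial separation}. The bounds on $\Lambda_j$ allow us to choose $h\in\mathcal D$, depending on $y$, with
\[
n^{-4}\le h\,|\Lambda_1\cdots\Lambda_n|<2n^{-4}.
\]
Apply Step~3 for $j=1,\dots,n$. The product of the factors $1+O(n^{-1})$ is bounded above and below. Hence $|q|\lesssim n^{-4}$ throughout, so the condition $|q|\le n^{-3}$ never fails, and $|q(T)|\gtrsim n^{-4}$. At time $T$,
\[
|\cos(\theta+q)-\cos\theta|\ge|q||\sin\theta|-q^2\gtrsim n^{-6}.
\]
Squaring and integrating over the good points gives~\eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\Theta:=\omega_0\circ X_T^{-1}$. Its mean is $\omega(T)$ by~\eqref{eq:FK}, and $\|\Theta\|_{L^2}^2=\cE_0$ for every path. Hence
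\begin{equation}\label{eq:FD}
\mathbb E\,\|\Theta-\omega(T)\|_{L^2}^2=\cE_0-\cE(T)=2\nu\int_0^T\cP\dd t ,
\end{equation}
with norms taken over $\T_\ell^2$ or $\R^2$.

Fix a path in $\mathcal G$, put $c(t):=z_0(t)+\xi_t$, and define
\[
Y_s(y):=X_{T-s}\big(X_T^{-1}(c(T)+y)\big)-c(T-s).
\]
This is the flow of the field $\dot z_0(t)-u(t,z_0(t)+\xi_t+y)$, evaluated at $t=T-s$. By Lemma~\ref{lem:field} and the bound $|\xi_t|\le n^{-50}$, this field satisfies the hypotheses of Lemma~\ref{lem:sep} with $a(s)=-\alpha(T-s)$.

Since $c(0)=0$, we have $\Theta(c(T)+y)=\omega_0(Y_T(y))$. On $\{1<|x|<4\}$, the datum $\omega_0$ equals $2\pi\varepsilon^{20}\cos\arg x$ plus a constant. So~\eqref{eq:sep} gives
\begin{align*}
\varepsilon^{40}n^{-12}&\lesssim\sum_{h\in\mathcal D}\int_{\mathcal R}\big|\Theta(c(T)+e^{\ii h}y)-\Theta(c(T)+y)\big|^2\dd y\\
&\lesssim\sum_{h\in\mathcal D}\Big(\|\Theta-\omega(T)\|_{L^2}^2+h^2\cP(T)\Big).
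\end{align*}
Take expectations over $\mathcal G$, and use~\eqref{eq:FD} and $h\le n^{-n}\le\nu$. We obtain
\[
\varepsilon^{40}n^{-14}\lesssim\nu\int_0^T\cP\dd t+\nu^2\cP(T).
\]
Theorem~\ref{th:upper} is scale invariant, so it holds on $\T_\ell^2$ as well. It gives $\nu^2\cP(T)\lesssim\nu^{1/4}\le2^{-n/4}$, which is negligible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $u$ be the solution with datum $U_n$ and viscosity $\nu'\in[n^{-n},2^{-n}]$, on $\T_\ell^2$ or $\R^2$. By~\eqref{eq:size}, Proposition~\ref{prop:main} applies. For $\lambda>0$, the field
\[
\lambda\ell^{-1}u(\lambda t,\ell x)
\]
solves the Navier--Stokes equations on $M$ with viscosity $\nu=\lambda\ell^{-2}\nu'$. For this solution,
\[
\nu\int_0^{T/\lambda}\cP\dd t\ge\lambda^2\ell^{-2}\varepsilon^{41}.
\]

For (i), given $\nu$, take $n=\lceil|\log\nu|\rceil$. By~\eqref{eq:size}, we can choose $\lambda=n^{-C(k)}$ so that the rescaled datum has $H^k$ norm at most $1$. Then $\nu'=\nu\ell^2/\lambda$ differs from $e^{-n}$ by at most a power of $n$, so it lies in the required range. This proves~\eqref{eq:lower}.

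For (ii), note that $\Rey$ and $\sup_t\cP/\cP_0$ are invariant under the rescaling. Given $\Rey$, take $n=\lceil\log\Rey\rceil$ and $\nu'=\|U_n\|_{L^2}/\Rey$. By~\eqref{eq:size}, this $\nu'$ is again in range, and
\[
\frac{\sup_t\cP}{\cP_0}\ge\frac{\varepsilon^{41}}{\nu'\,T\,\|\nabla\Omega_n\|_{L^2}^2}\ge n^{-C}\,\Rey .
\]
The upper bound is Theorem~\ref{th:upper}.
\end{proof}

\begin{remark}[The logarithmic factor]
We have not optimized the power of the logarithm, and we do not know whether $\mathcal A(\Rey)\gtrsim\Rey$. The construction cannot give this, since its vortex cores shrink as $n$ grows and the mixed vorticity must be weak.
\end{remark}

It remains to combine these data into one.

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Let $\lambda_m:=e^{-(\log m)^2}$ and $x_m:=(m^{4m},0)$. For $m_0$ large, set
\[
\omega_0:=\sum_{m\ge m_0}\lambda_m\,\Omega_m(\cdot-x_m).
\]
Since $\lambda_m$ decays faster than any power of $m$, \eqref{eq:datum} and~\eqref{eq:size} give $\omega_0\in L^1$ and $u_0\in\bigcap_kH^k$. The upper bound follows from Theorem~\ref{th:upper}.

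Given a small $\nu$, let $n=\lceil|\log\nu|\rceil$. The vorticity $\lambda_n^{-1}\omega(t/\lambda_n,x_n+x)$ solves~\eqref{eq:ns} with viscosity $\nu'=\nu/\lambda_n\in[n^{-n},2^{-n}]$. Its datum is $\Omega_n+\tilde\omega_0$, where $\tilde\omega_0$ vanishes in $B_{n^{3n}}\supset B_{(\nu')^{-3}}$. The norms in Proposition~\ref{prop:main} are $O(\lambda_n^{-1})$, which is less than $(\nu')^{-1/4}$. The proposition therefore gives, in the original variables,
\[
\nu\int_0^{T/\lambda_n}\cP\dd t\ge\lambda_n^2n^{-41N}.
\]
Hence $\nu\sup_t\cP\ge\lambda_n^3n^{-41N-11}\ge\exp(-4(\log|\log\nu|)^2)$ for small $\nu$.
\end{proof}

\end{document}
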